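\documentclass[12pt,a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Not}[Thm]{Notation}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Eg}[Thm]{Example}
\newenvironment{Prf}[2]{\par\bigskip\noindent\refstepcounter{Thm}\label{#1:prf}%
\textbf{Proof \theThm\ for #2~\ref{#1}.}}{\hfill$\square$\par\bigskip}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Mbb}{\mathbb{M}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Ycal}{\mathcal{Y}}
\newcommand{\Zcal}{\mathcal{Z}}
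\newcommand{\PP}{\mathsf{P}}
\newcommand{\QUS}{\mathbf{QUS}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\obs}{\mathrm{par}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\covM}{\operatorname{cov}(\mathcal{M})}
\newcommand{\covN}{\operatorname{cov}(\mathcal{N})}
\newcommand{\nonN}{\operatorname{non}(\mathcal{N})}
\newcommand{\addN}{\operatorname{add}(\mathcal{N})}
\newcommand{\ins}{\subseteq}
\newcommand{\sm}{\setminus}

\begin{document}

\title{Conditioning Beyond Standard Spaces\\[2mm]
\large An Isomorphism Theorem, and the Independence of Bayes' Rule from ZFC}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the category of quasi-universal spaces, disintegration with an arbitrary parameter, the conditional de Finetti theorem and the global Markov property are known for \emph{standard} spaces, the retracts of the sample space. Forr\'e asked whether \emph{countable separation} is enough. We settle this question.

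Suppose that the real line is not a union of fewer than continuum many meagre sets, as follows from the continuum hypothesis or from Martin's axiom. We prove that every countably separated measurable space is then standard, and is either discrete or isomorphic to the real line. This is a Kuratowski theorem with no definability hypothesis. It extends the theory to arbitrary sets of reals and to the continuous functionals of every finite type.

Some set-theoretic hypothesis is necessary. Observe a random continuous functional of type three through the parities of its values at the constants. Whether the posterior can be chosen as a quasi-measurable function of the prior and the data is \emph{independent of ZFC}. At type two ZFC proves that it can. It follows that the disintegration theorem and the global Markov property for countably separated measurable spaces are independent of ZFC. In contrast, we prove the de Finetti and Kolmogorov extension theorems for all countably separated spaces in ZFC.
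\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation}

Bayesian inference takes a prior $\mu$ on a space $\Xcal$ and an observed value $y=h(x)$, and returns a posterior $k(y,\mu)$. If this step is part of a larger model, then $\mu$ depends on other variables, and $k$ has to be measurable in both arguments. We call such a $k$ a \emph{Bayes map} for $h$.

Bayes maps exist for standard Borel spaces, see \cite{Kal17} Thm.\ 1.25. With weaker notions of measurability they exist for Souslin spaces, see \cite{BM20}, and for universally measurable spaces, see \cite{For21a}. The last result is the most general one known to us. Forr\'e \cite{For21b} placed it inside the quasitopos $\QUS$ of \emph{quasi-universal spaces}, a variant of the quasi-Borel spaces of \cite{HKSY17}. There the universally measurable spaces become the \emph{standard} objects. They carry a Markov category with conditionals, a de Finetti theorem and a global Markov property for causal Bayesian networks.

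The constructions that make $\QUS$ attractive lead out of this class of examples. A subspace defined by a quantified formula need not be a universally measurable set, and function spaces are harder still. On spaces of all measurable functions, conditioning is known to fail in the quasi-Borel setting, see \cite{SSSW21,FGH+23}. Spaces of \emph{continuous} functionals look more promising, since at every finite type their points are separated by countably many events. But from type three on they contain copies of all $\boldsymbol\Pi^1_2$ sets, whose measurability ZFC does not prove.

Both kinds of example are \emph{countably separated}. In \cite{For21b} Section 7.6 it is asked whether this property can replace standardness in the disintegration theorem, and it is pointed out that the later results inherit their hypotheses from that theorem. Section 7.9 there asks the same about de Finetti's theorem. We answer both questions.

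\subsection{Contributions}

\noindent\textbf{An isomorphism theorem.}
Assume $\covM=\cc$, that is, $\R$ is not a union of fewer than continuum many meagre sets. Then \emph{every countably separated measurable space is a standard quasi-universal space}, and it is either discrete or isomorphic to $\R$, see Theorem \ref{thm:iso}. Every theorem about standard spaces therefore holds for all of them. In particular, continuous functionals of any finite type may be random nodes of a causal Bayesian network and may be conditioned on. Under Martin's axiom we also prove a converse: subject to conditions that all standard spaces satisfy, a space can be conditioned on only if it is standard, see Theorem \ref{thm:converse}.

\medskip
\noindent\textbf{An independence theorem.}
If $\nonN<\covN$, then there is a set of reals with a continuous map that has no Bayes map, see Theorem \ref{thm:failure}. The failure can occur in a space that is defined without any choices. Let $\Tcal_3$ be the Kleene--Kreisel space of continuous functionals of type $((\N\to\N)\to\N)\to\N$, let $c_n$ be the type-two functional with constant value $n$, and put
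\[ \obs:\;\Tcal_3\to\{0,1\}^\N,\qquad \obs(F):=(F(c_n)\bmod 2)_{n\in\N}. \]
Then \emph{the existence of a Bayes map for $\obs$ is independent of ZFC}, see Theorem \ref{thm:indep}. It holds after adding $\aleph_2$ Cohen reals to G\"odel's $L$, and it fails after adding $\aleph_2$ random reals. The same is true of the disintegration theorem and of the global Markov property for countably separated measurable spaces.

\medskip
\noindent\textbf{What ZFC proves.}
The conditional de Finetti theorem and the Kolmogorov extension theorem hold for all countably separated spaces and all parameter spaces, see Theorem \ref{thm:definetti}. There is a largest class of countably separated spaces that is closed under the probability monad and has conditionals, see Theorem \ref{thm:largest}. We also refute the further disintegration triple proposed in \cite{For21b} Section 7.6, see Example \ref{eg:candidate}.

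\medskip
\noindent\textbf{Earlier ideas that we use.}
For one Radon measure, a partition into compact sets is the \emph{concassage} of \cite{Sch73}. Treating all measures by a transfinite recursion is a classical use of the continuum hypothesis, see for example \cite{Mau73}. Lemma \ref{lem:small} is known: its first part is in \cite{BS92} and its second part is Luzin's construction. Our counterexample combines Sierpi\'nski's well-ordering set with the counting argument behind the strong Fubini theorems of \cite{Fri80,Fre86}. The coding of $\boldsymbol\Pi^1_2$ sets by functionals goes back to Kreisel, see \cite{Kre59,Nor80}. For other ways in which universal measurability depends on the model of set theory see \cite{LNS10}.

\medskip
\noindent\textbf{Structure of this paper.}
Section \ref{sec:qus} fixes notation and states what we use from \cite{For21b}. Section \ref{sec:iso} contains the isomorphism theorem and Section \ref{sec:failure} the counterexamples. Section \ref{sec:types} applies both to continuous functionals. Section \ref{sec:zfc} collects the positive results that need only ZFC, and Section \ref{sec:discussion} discusses what remains open. The proofs are in the appendix.

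\section{Quasi-Universal Spaces and Bayes Maps}
\label{sec:qus}

In this section we recall the framework of \cite{For21b}. All uncountable Polish sample spaces give isomorphic categories, and we use $\Omega:=\{0,1\}^\N$ with the fair coin measure $\lambda$. All spaces are assumed non-empty.

\subsection{Spaces, Events and Laws}

\begin{Def}[Quasi-universal spaces]
A \emph{quasi-universal space} is a set $\Xcal$ with a set $\Xcal^\Omega$ of maps $\Omega\to\Xcal$, its \emph{random variables}, which contains the constants and is closed under precomposition with universally measurable maps $\Omega\to\Omega$. A map is \emph{quasi-measurable} if it sends random variables to random variables. A set $E\ins\Xcal$ is an \emph{event} if $X^{-1}(E)$ is universally measurable for all $X\in\Xcal^\Omega$. The events form a $\sigma$-algebra $\Bcal_\Xcal$. The space $\Xcal$ is called:
\begin{enumerate}
\item \emph{sturdy} if every universally measurable map $\Omega\to(\Xcal,\Bcal_\Xcal)$ is a random variable,
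\item \emph{countably separated} if countably many events separate its points, equivalently, if there is an injective quasi-measurable map $\iota:\Xcal\to\Omega$,
\item \emph{standard} if it is a retract of $\Omega$.
\end{enumerate}
\end{Def}

The random variables of a product are the tuples of random variables. Those of a subset are the random variables with values in it.

We regard a measurable space as a quasi-universal space by admitting all universally measurable maps from $\Omega$. The spaces obtained in this way are exactly the sturdy ones. So ``countably separated measurable space'' and ``countably separated sturdy space'' describe the same objects of $\QUS$.

\begin{Def}[Laws and Markov kernels]
A \emph{law} on $\Xcal$ is a measure $X_*P$ on $\Bcal_\Xcal$, where $X\in\Xcal^\Omega$ and $P$ is a Borel probability measure on $\Omega$. One can always take $P=\lambda$. The laws form a space $\PP(\Xcal)$. Its random variables are the maps $\omega\mapsto f(\omega,\cdot)_*\lambda$ with $f:\Omega\times\Omega\to\Xcal$ quasi-measurable, and we call $f$ a \emph{sampler}. A \emph{Markov kernel} from $\Zcal$ to $\Xcal$ is a quasi-measurable map $\Zcal\to\PP(\Xcal)$.
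\end{Def}

\begin{Rem}[Restriction to an event]
\label{rem:restrict}
Let $E$ be an event and $X$ a random variable with $X^{-1}(E)\neq\emptyset$. Let $\rho:\Omega\to X^{-1}(E)$ be the identity on $X^{-1}(E)$ and constant elsewhere. Then $X_E:=X\circ\rho$ is a random variable of $E$ that agrees with $X$ on $X^{-1}(E)$. Hence the events of $E$ are the events of $\Xcal$ contained in $E$, and a law carried by $E$ is a law on $E$.
\end{Rem}

\subsection{Disintegration on Standard Spaces}

\begin{Def}[Disintegration triples and Bayes maps]
For $k:\Ycal\to\PP(\Xcal)$ and $\nu\in\PP(\Ycal)$ put $(k\otimes\nu)(D):=\int k(y)(D^y)\,\nu(dy)$, where $D\in\Bcal_{\Xcal\times\Ycal}$ and $D^y:=\{x\mid(x,y)\in D\}$.
\begin{enumerate}
\item $(\Xcal,\Ycal,\Zcal)$ is a \emph{disintegration triple} if every Markov kernel $K:\Zcal\to\PP(\Xcal\times\Ycal)$ has a \emph{conditional}. This is a Markov kernel $k:\Ycal\times\Zcal\to\PP(\Xcal)$ with $K(z)=k(\cdot,z)\otimes K_\Ycal(z)$ for all $z$, where $K_\Ycal$ is the marginal.
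\item A \emph{Bayes map} for a quasi-measurable $h:\Xcal\to\Ycal$ is a Markov kernel $k:\Ycal\times\PP(\Xcal)\to\PP(\Xcal)$ such that
\[ (\id,h)_*\mu=k(\cdot,\mu)\otimes h_*\mu\qquad\text{for all }\mu\in\PP(\Xcal). \]
\end{enumerate}
\end{Def}

If $(\Xcal,\Ycal,\PP(\Xcal))$ is a disintegration triple, then every $h:\Xcal\to\Ycal$ has a Bayes map.

\begin{Thm}[See \cite{For21b} Sections 5, 7 and 8]
\label{thm:known}
\leavevmode
\begin{enumerate}
\item $(\PP,\delta,\Mbb)$ is a strong commutative affine monad on $\QUS$.
\item Up to isomorphism, the standard spaces are the universally measurable subsets of $\Omega$. They are closed under countable products and under $\PP$. For a standard Borel space $\Wcal$, the space $\PP(\Wcal)$ is the usual standard Borel space of probability measures.
\item $(\Xcal,\Ycal,\Zcal)$ is a disintegration triple if $\Ycal$ is countably separated and one of $\Xcal$, $\Zcal$ is standard.
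\item Let $\Xcal_0,\Xcal_1,\dots$ be countably separated and $\Zcal$ standard. Then consistent Markov kernels $\Zcal\to\PP(\Xcal_0\times\dots\times\Xcal_n)$, $n\in\N$, are the marginals of a unique Markov kernel $\Zcal\to\PP(\prod_n\Xcal_n)$.
\item In a causal Bayesian network whose output spaces are standard, graphical separation implies transitional conditional independence. This is the \emph{global Markov property}.
\end{enumerate}
\end{Thm}

\subsection{The Set-Theoretic Hypotheses}

\begin{Not}[See \cite{BJ95}]
We write $\cc=2^{\aleph_0}$. The least number of meagre sets covering $\Omega$ is $\covM$, and the least number of $\lambda$-null sets covering $\Omega$ is $\covN$. The least size of a non-null set is $\nonN$, and the least number of null sets with non-null union is $\addN$. A set is \emph{universally null} if it is null for every atomless Borel probability measure.
\end{Not}

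We use the following facts from \cite{BJ95,Jec03}. The continuum hypothesis implies Martin's axiom, which implies $\addN=\cc$, which implies $\covM=\cc$. The last equality also holds after adding $\aleph_2$ Cohen reals to $L$. After adding $\aleph_2$ random reals to $L$, the set $\Omega\cap L$ has outer measure one and $\covN=\aleph_2$.

\section{The Isomorphism Theorem}
\label{sec:iso}

In this section we show that countably separated measurable spaces are standard if $\covM=\cc$. We cut the space into compact pieces in a way that suits all laws at once. We then place the pieces over the points of a universally null set.

\subsection{Standard Partitions}

\begin{Def}[Standard partitions]
A partition of $\Xcal$ into events is \emph{locally countable} if every law on $\Xcal$ is carried by countably many of its members. A \emph{standard event} is an event that is standard as a subspace. A \emph{standard partition} is a locally countable partition into standard events.
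\end{Def}

\begin{Lem}[Gluing, see Proof \ref{lem:glue:prf}]
\label{lem:glue}
Let $(E_i)_{i\in I}$ be a locally countable partition of $\Xcal$.
\begin{enumerate}
\item A map from $\Xcal$ to a sturdy space is quasi-measurable if its restriction to each $E_i$ is.
\item If $\Xcal$ is sturdy, every $E_i$ is standard and $I$ is a universally null subset of $\Omega$, then $\Xcal$ is standard.
\end{enumerate}
\end{Lem}

\begin{Lem}[Existence of standard partitions, see Proof \ref{lem:partition:prf}]
\label{lem:partition}
Let $\Xcal$ have at most $\cc$ laws. Let $\Kcal$ be a family of standard events such that for every law $\mu$:
\begin{enumerate}
\item every event of positive $\mu$-measure contains a member of $\Kcal$ of positive $\mu$-measure,
\item every union of fewer than $\cc$ many $\mu$-null members of $\Kcal$ lies in a $\mu$-null event.
\end{enumerate}
Then $\Xcal$ has a standard partition with at most $\cc$ members.
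\end{Lem}

The hypothesis $\covM=\cc$ enters only through the next lemma.

\begin{Lem}[See \cite{BS92} and Proof \ref{lem:small:prf}]
\label{lem:small}
Assume $\covM=\cc$.
\begin{enumerate}
\item For every Borel probability measure $\nu$ on $\Omega$, a union of fewer than $\cc$ compact $\nu$-null sets is $\nu$-null.
\item $\Omega$ has a universally null subset of size $\cc$.
\end{enumerate}
\end{Lem}

\subsection{Countably Separated Spaces Are Standard}

\begin{Lem}[Compact pieces, see Proof \ref{lem:pieces:prf}]
\label{lem:pieces}
Let $\iota:\Xcal\to\Omega$ be injective and quasi-measurable. Call $\iota^{-1}(K)$ a \emph{compact piece} if $K\ins\iota(\Xcal)$ is non-empty and compact and $\iota^{-1}:K\to\Xcal$ is quasi-measurable. Then:
\begin{enumerate}
\item Compact pieces are standard events.
\item For every law $\mu$, every event of positive measure contains a compact piece of positive measure.
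\item $\iota_*:\PP(\Xcal)\to\PP(\Omega)$ is injective. In particular, $\PP(\Xcal)$ is countably separated.
\end{enumerate}
\end{Lem}

The third point also follows from \cite{For21b} Section 7.2. It applies equally to injections into any standard Borel space, since such a space embeds in $\Omega$.

\begin{Thm}[Isomorphism theorem, see Proof \ref{thm:iso:prf}]
\label{thm:iso}
Assume $\covM=\cc$. Then every countably separated measurable space $\Xcal$ is a standard quasi-universal space. Moreover, exactly one of the following holds:
\begin{enumerate}
\item Every law on $\Xcal$ is carried by a countable set, and every subset of $\Xcal$ is an event.
\item $\Xcal\cong\Omega\cong\R$ in $\QUS$.
\end{enumerate}
\end{Thm}

Together with Theorem \ref{thm:known} this gives:

\begin{Cor}
\label{cor:all}
Assume $\covM=\cc$.
\begin{enumerate}
\item Every subset of a standard space is standard.
\item $(\Xcal,\Ycal,\Zcal)$ is a disintegration triple if $\Ycal$ is countably separated and one of $\Xcal$, $\Zcal$ is a countably separated measurable space.
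\item Countably separated measurable spaces are closed under countable products and $\PP$, and their Markov kernels form a Markov category with conditionals.
\item The global Markov property holds for all causal Bayesian networks whose output spaces are countably separated measurable spaces.
\end{enumerate}
\end{Cor}

\begin{Rem}[The theorem in classical terms]
On a separable metrizable space the laws are the tight probability measures, and the events are the sets measurable for all of them. So, if $\covM=\cc$, every such space that contains a Cantor set has a bijection with $\R$ under which these measures and these sets correspond. The bijection is usually not Borel, and measures that are not tight are not laws. This is why there is no conflict with the invariance theorem of \cite{Sho84}, or with the counterexamples and necessary conditions of \cite{DF79,Fad85}.
\end{Rem}

\subsection{A Converse}

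Under a stronger hypothesis, standardness can be recovered from the possibility of conditioning, with no separating family given in advance.

\begin{Thm}[See Proof \ref{thm:converse:prf}]
\label{thm:converse}
Assume $\addN=\cc$. Let $\Xcal$ be a sturdy space with at most $\cc$ laws whose diagonal is an event of $\Xcal\times\Xcal$. Then $\Xcal$ is standard if and only if $(\Omega,\Xcal,\one)$ is a disintegration triple.
\end{Thm}

Every standard space satisfies the three assumptions on $\Xcal$.

\section{Failure of Disintegration}
\label{sec:failure}

In this section we construct priors $\mu_{a,b}$ that depend quasi-measurably on $a$ and on $b$ separately. Posteriors can be chosen along each horizontal line and along each vertical line, but the choices cannot be made to agree.

\subsection{A Set of Reals without Bayes Maps}

\begin{Def}
\label{def:XA}
Let $A\ins\Omega$ have outer $\lambda$-measure one, and let $\prec$ be a well-order of $A$ whose proper initial segments are universally null. Put $I_a:=\{y\in A\mid y\prec a\}$ for $a\in A$, and $I_a:=\emptyset$ for $a\notin A$. We define
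\[ \Xcal_A:=\{(a,b,y)\in\Omega^3\mid y\notin I_a\cap I_b\},\qquad h(a,b,y):=y, \]
and endow $\Xcal_A$ with its Borel $\sigma$-algebra.
\end{Def}

\begin{Thm}[See Proof \ref{thm:failure:prf}]
\label{thm:failure}
If $|A|<\covN$, then $h:\Xcal_A\to\Omega$ has no Bayes map. Such a pair $(A,\prec)$ exists whenever $\nonN<\covN$.
\end{Thm}

In this case $(\Xcal_A,\Omega,\PP(\Xcal_A))$ is not a disintegration triple, although all three spaces are countably separated.

\begin{Rem}[The global Markov property]
\label{rem:gmp}
For any $h:\Xcal\to\Omega$ consider the causal Bayesian network
\[ M\longrightarrow X\longrightarrow Y\longrightarrow W. \]
Here $M$ is an input node with values in $\PP(\Xcal)$, the node $X$ is sampled from $M$, and $Y=h(X)$, $W=Y$. Every walk from $X$ to $W$ or to $M$ is blocked by $\{Y,M\}$. The corresponding transitional conditional independence asks for a Markov kernel $k(X|Y,M)$ that factorizes the joint kernel. After marginalizing out $W$, it is a Bayes map for $h$. So the global Markov property fails whenever $h$ has no Bayes map.
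\end{Rem}

\subsection{Two Counterexamples in ZFC}

The first example explains why the question has to be asked for measurable spaces.

\begin{Eg}[Sturdiness is needed, see Proof \ref{eg:sturdy:prf}]
\label{eg:sturdy}
There is a countably separated space $\Xcal$ such that $(\Xcal,\Omega,\PP(\Xcal))$ is not a disintegration triple.
\end{Eg}

In \cite{For21b} Section 7.6 it is also asked whether a standard $\Xcal$, an arbitrary $\Ycal$ and a discrete $\Zcal$ always form a disintegration triple. Vitali's quotient shows that they do not.

\begin{Eg}[See Proof \ref{eg:candidate:prf}]
\label{eg:candidate}
Let $\Ycal$ be the quotient of $\Omega$ by eventual equality. Then $(\Omega,\Ycal,\one)$ is not a disintegration triple.
\end{Eg}

\section{Continuous Functionals of Finite Type}
\label{sec:types}

In this section we apply both directions to the continuous functionals of Kleene and Kreisel. We use their description by convergent sequences, see \cite{Nor80,LN15}.

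\subsection{The Spaces}

\begin{Def}[Continuous functionals]
Let $\Tcal_0:=\N$, where the convergent sequences are the eventually constant ones. Let $\Tcal_{k+1}$ be the set of sequentially continuous maps $\Tcal_k\to\N$. In $\Tcal_{k+1}$ we declare $F_n\to F$ if $F_n(x_n)\to F(x)$ whenever $x_n\to x$. We endow $\Tcal_{k+1}$ with the $\sigma$-algebra generated by the evaluations $F\mapsto F(x)$.
\end{Def}

So $\Tcal_1=\N^\N$, and $\Tcal_2$ is the set of locally constant functions $\N^\N\to\N$. The usual \emph{finite approximations} are defined by
\[ (m)_n:=\min(m,n),\qquad (F)_n(x):=\min\bigl(F((x)_n),n\bigr). \]
We write $D_k:=\{(x)_n\mid x\in\Tcal_k,\ n\in\N\}$.

\begin{Lem}[See \cite{Nor80,LN15} and Proof \ref{lem:types:prf}]
\label{lem:types}
The set $D_k$ is countable, and $(x)_n\to x$ for all $x\in\Tcal_k$. Restriction to $D_k$ identifies $\Tcal_{k+1}$, as a measurable space, with a subset of $\N^{D_k}$. Evaluation $\Tcal_{k+1}\times\Tcal_k\to\N$ is measurable. The spaces $\Tcal_0$, $\Tcal_1$, $\Tcal_2$ are standard.
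\end{Lem}

By Theorem \ref{thm:iso}, all $\Tcal_k$ are standard if $\covM=\cc$. The whole hierarchy and its evaluation maps then lie in one Markov category with conditionals.

\subsection{Independence at Type Three}

We identify $(a,b,y)\in\Omega^3$ with the sequence $x\in\{0,\dots,7\}^\N$ given by $x(n):=4a(n)+2b(n)+y(n)$.

\begin{Lem}[See Proof \ref{lem:retract:prf}]
\label{lem:retract}
Let $\Xcal\ins\Omega^3$ be a non-empty $\boldsymbol\Pi^1_2$ set. Then there are measurable maps $j:\Xcal\to\Tcal_3$ and $r:\Tcal_3\to\Xcal$ with $r\circ j=\id$ and $\obs(j(a,b,y))=y$.
\end{Lem}

\begin{Thm}[Independence theorem, see Proof \ref{thm:indep:prf}]
\label{thm:indep}
Each of the following statements holds if $\covM=\cc$, and fails if $\Omega\cap L$ has outer measure one and $\covN>\aleph_1$:
\begin{enumerate}
\item The map $\obs:\Tcal_3\to\Omega$ has a Bayes map.
\item $(\Xcal,\Ycal,\Zcal)$ is a disintegration triple for all countably separated measurable spaces $\Xcal$, $\Ycal$ and all quasi-universal spaces $\Zcal$.
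\item The global Markov property holds for all causal Bayesian networks whose output spaces are countably separated measurable spaces.
\end{enumerate}
In particular, if ZFC is consistent, then each of them is independent of ZFC, and also of ZFC together with $\cc=\aleph_2$.
\end{Thm}

By Lemma \ref{lem:types} and Theorem \ref{thm:known}, type three is the lowest type at which this can happen.

\section{De Finetti, Kolmogorov and Conditionals in ZFC}
\label{sec:zfc}

In this section we use no additional axioms. A posterior is determined only almost surely, and the independence comes from having to choose versions coherently. Mixing measures and Kolmogorov extensions are unique, so no such choice arises.

\subsection{De Finetti and Kolmogorov Extension Theorems}

\begin{Rem}[Countable products of laws]
\label{rem:products}
For countably separated $\Xcal_n$ and laws $\mu_n=X_{n*}\lambda$ put $\bigotimes_n\mu_n:=(\prod_nX_n)_*\lambda^{\otimes\N}$. This does not depend on the $X_n$: its image under an injection $\prod_n\iota_n$ into $\Omega^\N$ is $\bigotimes_n\iota_{n*}\mu_n$, and Lemma \ref{lem:pieces} applies. It is quasi-measurable in $(\mu_n)_n$, because samplers $f_n$ yield the sampler $(\omega,(u_n)_n)\mapsto(f_n(\omega,u_n))_n$.
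\end{Rem}

\begin{Thm}[See Proof \ref{thm:definetti:prf}]
\label{thm:definetti}
Let $\Zcal$ be any quasi-universal space.
\begin{enumerate}
\item Let $\Xcal$ be countably separated, and let $K:\Zcal\to\PP(\prod_{n\in\N}\Xcal)$ be a Markov kernel that is invariant under finite permutations. Then there is a unique Markov kernel $M:\Zcal\to\PP(\PP(\Xcal))$ with
\[ K(z)=\int\mu^{\otimes\N}\,M(z)(d\mu)\qquad\text{for all }z\in\Zcal. \]
\item Point 4 of Theorem \ref{thm:known} holds for $\Zcal$.
\end{enumerate}
\end{Thm}

\subsection{The Largest Markov Category with Conditionals}

\begin{Def}
A countably separated space $\Xcal$ is \emph{disintegrable} if $(\Xcal,\Ycal,\Zcal)$ is a disintegration triple for all countably separated $\Ycal$ and all $\Zcal$.
\end{Def}

\begin{Thm}[See Proof \ref{thm:largest:prf}]
\label{thm:largest}
Let $\iota$ be an injective quasi-measurable map from $\Xcal$ to a standard Borel space. Then $\Xcal$ is disintegrable if and only if $\iota$ has a Bayes map.

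The disintegrable spaces are closed under countable products and $\PP$. They form the largest class of countably separated spaces that contains $\Omega$, is closed under finite products and $\PP$, and has conditionals for all its Markov kernels.
\end{Thm}

Theorem \ref{thm:indep} says that ZFC does not decide whether $\Tcal_3$ belongs to this class.

\section{Discussion}
\label{sec:discussion}

\subsection{Results}

For a countably separated observation space and an arbitrary parameter space, the answers are as follows.

\begin{center}
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}
\hline
hypothesis on $\Xcal$ & disintegration & de Finetti, Kolmogorov\\
\hline
standard & true \cite{For21b} & true \cite{For21b}\\
countably separated and sturdy & independent of ZFC & true\\
countably separated & false & true\\
\hline
\end{tabular}
\end{center}

We have not determined the exact strength of the independent entry. It follows from $\covM=\cc$ and implies $\covN\le\nonN$. Our positive results also do not cover spaces of all measurable functions, which are not countably separated.

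\subsection{Different Sample Spaces}

The isomorphism theorem depends on the universal completion of the sample space. Suppose that $\Xcal\ins\R$ is a retract of $\R$ among quasi-Borel spaces, with $r\circ s=\id_\Xcal$. The fixed points of $s\circ r$ form a Borel set, which $r$ maps injectively onto $\Xcal$. So $\Xcal$ is Borel by the Lusin--Souslin theorem, see \cite{Kec95} 15.1. The quasi-Borel analogue of Theorem \ref{thm:iso} is therefore false in ZFC.

The counterexample is much less sensitive to the sample space. For $A=\Omega\cap L$, all the families of priors in Proof \ref{thm:failure:prf} have Borel samplers, and the proof uses only Lebesgue measurability of the posterior along them. So it applies to quasi-Borel spaces too, and to every other $\sigma$-algebra on $\Omega$ between the Borel sets and the universally measurable sets.

\appendix

\section{Appendix - The Isomorphism Theorem}

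\begin{Prf}{lem:glue}{Lemma}
1.) Let $f$ be such a map, $B$ an event of its codomain and $X\in\Xcal^\Omega$. On a non-empty set $X^{-1}(E_i)$, the map $f\circ X$ agrees with the random variable $f\circ X_{E_i}$, see Remark \ref{rem:restrict}. So $(f\circ X)^{-1}(B)\cap X^{-1}(E_i)$ is universally measurable for every $i$. For each Borel probability measure $P$ on $\Omega$, countably many of the sets $X^{-1}(E_i)$ cover $\Omega$ up to a $P$-null set. Hence $(f\circ X)^{-1}(B)$ is $P$-measurable. So $f\circ X$ is universally measurable, and it is a random variable because the codomain is sturdy.

2.) Choose quasi-measurable $s_i:E_i\to\Omega$ and $r_i:\Omega\to E_i$ with $r_i\circ s_i=\id$, and choose $x_0\in\Xcal$. Define $s:\Xcal\to\Omega\times\Omega$ and $r:\Omega\times\Omega\to\Xcal$ by
\[ s(x):=(i,s_i(x))\ \text{ for }x\in E_i,\qquad
r(i,\omega):=\begin{cases} r_i(\omega),&i\in I,\\ x_0,&i\notin I.\end{cases} \]
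Then $r\circ s=\id$, and $s$ is quasi-measurable by the first point.

The events $\{i\}\times\Omega$, $i\in I$, and $(\Omega\sm I)\times\Omega$ partition $\Omega\times\Omega$. This partition is locally countable. Indeed, if $m$ is the first marginal of a law, then $I$ without the countably many atoms of $m$ is $m$-null. Since $\Xcal$ is sturdy, the first point shows that $r$ is quasi-measurable. So $\Xcal$ is a retract of $\Omega\times\Omega\cong\Omega$.
\end{Prf}

\begin{Prf}{lem:partition}{Lemma}
List the laws as $(\mu_\alpha)_{\alpha<\cc}$. We choose countable families $\Kcal_\alpha\ins\Kcal$ by recursion, so that all chosen sets are pairwise disjoint.

At stage $\alpha$ fewer than $\cc$ sets have been chosen. Only countably many of them have positive $\mu_\alpha$-measure, and we let $U$ be their union. By the second assumption the others lie in a $\mu_\alpha$-null event $N$. Let $\Kcal_\alpha$ be a maximal disjoint family of members of $\Kcal$ that have positive $\mu_\alpha$-measure and are disjoint from $U\cup N$. It is countable. By maximality and the first assumption, it covers $\Xcal\sm(U\cup N)$ up to a $\mu_\alpha$-null event. So $\mu_\alpha$ is carried by $U\cup\bigcup\Kcal_\alpha$.

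At most $\cc$ sets are chosen in total, and every law is carried by countably many of them. Applied to the Dirac laws, this also shows that they cover $\Xcal$.
\end{Prf}

\begin{Prf}{lem:small}{Lemma}
We use that no non-empty Polish space is a union of fewer than $\covM$ meagre sets.

1.) Let $\Ccal_n$ be the countable discrete space of clopen sets $U\ins\Omega$ with $\nu(U)<2^{-n}$. A compact $\nu$-null set $K$ is contained in some member of each $\Ccal_n$. So the sequences $(U_n)_n$ with $K\ins U_n$ for infinitely many $n$ form a dense $G_\delta$ subset of $\prod_n\Ccal_n$. For fewer than $\cc$ sets $K$, these subsets have a common point $(U_n)_n$. All the sets $K$ then lie in $\limsup_nU_n$, which is $\nu$-null by the Borel--Cantelli lemma.

2.) List the atomless Borel probability measures as $(\nu_\alpha)_{\alpha<\cc}$, and choose dense $G_\delta$ sets $G_\alpha$ with $\nu_\alpha(G_\alpha)=0$. Recursively pick
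\[ t_\alpha\in\bigcap_{\beta\le\alpha}G_\beta\sm\{t_\beta\mid\beta<\alpha\}. \]
For each $\beta$, fewer than $\cc$ of the points $t_\alpha$ lie outside $G_\beta$, and they form a $\nu_\beta$-null set by the first point. So $\{t_\alpha\mid\alpha<\cc\}$ is universally null.
\end{Prf}

\begin{Prf}{lem:pieces}{Lemma}
1.) The event $\iota^{-1}(K)$ is isomorphic to $K$ via $\iota$.

2.) Let $\mu=X_*\lambda$ and $\mu(E)>0$. By Lusin's theorem there is a compact $C\ins X^{-1}(E)$ with $\lambda(C)>0$ on which $\iota\circ X$ is continuous. Then $K:=\iota(X(C))$ is compact. Taking the lexicographically least preimage gives a Borel section $\sigma:K\to C$ of $\iota\circ X$. So $\iota^{-1}|_K=X\circ\sigma$ is quasi-measurable. Thus $\iota^{-1}(K)=X(C)\ins E$ is a compact piece, and its measure is at least $\lambda(C)$.

3.) By the second point and exhaustion, every event $E$ contains a countable union of compact pieces of measure $\mu(E)$. Hence
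\[ \mu(E)=\sup\{\iota_*\mu(B)\mid B\ins\Omega\text{ Borel},\ \iota^{-1}(B)\ins E\}, \]
so $\iota_*\mu$ determines $\mu$.
\end{Prf}

\begin{Prf}{thm:iso}{Theorem}
Fix an injective quasi-measurable $\iota:\Xcal\to\Omega$ and let $\Kcal$ be the family of compact pieces. By Lemma \ref{lem:pieces}, the space $\Xcal$ has at most $\cc$ laws and the first assumption of Lemma \ref{lem:partition} holds.

For the second assumption, consider fewer than $\cc$ many $\mu$-null pieces $\iota^{-1}(K)$. By Lemma \ref{lem:small} the sets $K$ lie in one $\iota_*\mu$-null Borel set, and its preimage is a $\mu$-null event.

So $\Xcal$ has a standard partition with at most $\cc$ members. By Lemma \ref{lem:small} we can index it by a universally null subset of $\Omega$. Lemma \ref{lem:glue} then shows that $\Xcal$ is standard.

We may now assume that $\Xcal$ is a universally measurable subset of $\Omega$. If every law on $\Xcal$ is carried by a countable set, then $\Xcal$ is universally null, and all its subsets are events. Otherwise $\Xcal$ contains an uncountable compact set, so there is a continuous injection $\varphi:\Omega\to\Xcal$. The set $W:=\bigcup_{n\ge0}\varphi^n(\Omega\sm\Xcal)$ is universally measurable. Consider the map that equals $\varphi$ on $W$ and the identity off $W$. It is a bijection $\Omega\to\Xcal$, and both it and its inverse are universally measurable. So $\Xcal\cong\Omega$.
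\end{Prf}

\begin{Prf}{thm:converse}{Theorem}
One direction is Theorem \ref{thm:known}. For the other, assume that $(\Omega,\Xcal,\one)$ is a disintegration triple. We first show that every law $\mu=X_*\lambda$ is carried by a standard event.

Write $(\id,X)_*\lambda=k\otimes\mu$ with $k:\Xcal\to\PP(\Omega)$. The set $\{(\omega,x)\mid X(\omega)=x\}$ is an event, being a preimage of the diagonal, and it has measure one. So $k(x)(X^{-1}(x))=1$ for $\mu$-almost all $x$. Let $q:\PP(\Omega)\times\Omega\to\Omega$ be a Borel map with $q(\nu,\cdot)_*\lambda=\nu$, for instance the quantile map. Then the event
\[ \{(u,x)\in\Omega\times\Xcal\mid X(q(k(x),u))=x\} \]
has $\lambda\otimes\mu$-measure one. By Fubini's theorem there is a $u$ such that, with $s:=q(k(\cdot),u)$, the event $E:=\{x\mid X(s(x))=x\}$ satisfies $\mu(E)=1$. We have $s(E)\ins X^{-1}(E)$, so $X_E\circ s|_E=\id_E$. Hence $E$ is standard.

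We apply Lemma \ref{lem:partition} to the family of all standard events. Given $\mu$, take $E$ as above and identify it with a universally measurable subset of $\Omega$. If $\mu(B)>0$, then $B\cap E$ is a standard event of positive measure. Given fewer than $\cc$ null events, $\addN=\cc$ shows that their traces on $E$ lie in one null event $N$ of $E$. So they all lie in the null event $N\cup(\Xcal\sm E)$. Thus $\Xcal$ has a standard partition with at most $\cc$ members, and it is standard by Lemmas \ref{lem:small} and \ref{lem:glue}.
\end{Prf}

\section{Appendix - Failure of Disintegration}

\begin{Prf}{thm:failure}{Theorem}
\emph{The priors.} Fix $x_0\in\Xcal_A$. For fixed $a$, respectively fixed $b$, define
\[ f_a(b,y):=\begin{cases}(a,b,y),&y\notin I_a,\\ x_0,&y\in I_a,\end{cases}\qquad
f^b(a,y):=\begin{cases}(a,b,y),&y\notin I_b,\\ x_0,&y\in I_b.\end{cases} \]
Both maps take values in $\Xcal_A$. They are universally measurable, because $I_a$ and $I_b$ are universally null. For fixed $(a,b)$ they agree at $\lambda$-almost all $y$. So
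\[ \mu_{a,b}:=f_a(b,\cdot)_*\lambda=f^b(a,\cdot)_*\lambda\in\PP(\Xcal_A) \]
is quasi-measurable in $b$ for each $a$, and in $a$ for each $b$. Also $h_*\mu_{a,b}=\lambda$.

\emph{The set on which the posterior is correct.} Suppose that $k$ is a Bayes map for $h$. Let $S$ be the set of all $(a,b,y)\in\Omega^3$ such that the image of $k(y,\mu_{a,b})$ in $\PP(\Omega^3)$ is $\delta_{(a,b,y)}$. Then:
\begin{enumerate}
\item[(S1)] $S\ins\Xcal_A$, since $k(y,\mu_{a,b})$ is a law on $\Xcal_A$.
\item[(S2)] For all $(a,b)$ we have $(a,b,y)\in S$ for $\lambda$-almost all $y$. To see this, evaluate the equation defining a Bayes map on the event $\{(x,y)\mid x=(a,b,y)\}$, which has $(\id,h)_*\mu_{a,b}$-measure one.
\item[(S3)] Every section of $S$ with $a$ fixed, and every section with $b$ fixed, is universally measurable. Indeed, it is the set on which two universally measurable maps $\Omega^2\to\PP(\Omega^3)$ agree.
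\end{enumerate}
By (S2), (S3) and Fubini's theorem,
\begin{equation}
\label{eq:conull}
S^b:=\{(a,y)\mid(a,b,y)\in S\}\quad\text{has $\lambda\otimes\lambda$-measure one for every }b\in\Omega.
\end{equation}

\emph{The contradiction.} The set $T:=\{(a,y)\in A^2\mid y\prec a\}$ is not $\lambda\otimes\lambda$-null. Otherwise its mirror image would be null too, and hence so would $A^2$. By Fubini's theorem this is impossible, because $A$ is not null.

Let $(a,y)\in T$ and put $N_{a,y}:=\{b\mid(a,b,y)\in S\}$, which is measurable by (S3). If $b\in A$ and $y\prec b$, then $y\in I_a\cap I_b$, so $b\notin N_{a,y}$ by (S1). These $b$ make up all of $A$ except the null set $I_y\cup\{y\}$, so they form a set of outer measure one. Hence $N_{a,y}$ is null.

Since $|T|\le|A|<\covN$, some $b\in\Omega$ lies in none of the sets $N_{a,y}$. For this $b$, the set $S^b$ is disjoint from $T$. By \eqref{eq:conull}, $T$ is then null, a contradiction.

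\emph{Existence of $A$.} Take a non-null set of size $\nonN$ and close it under changes of finitely many coordinates. The resulting set $A$ has the same size, and it has outer measure one by the zero--one law. Well-order it in order type $\nonN$. Its proper initial segments have size less than $\nonN$. They are universally null, because every atomless Borel probability measure on $\Omega$ is Borel isomorphic to $\lambda$, see \cite{Kec95} 17.41.
\end{Prf}

\begin{Prf}{eg:sturdy}{Example}
Choose $\varphi:\Omega\to\Omega$ whose graph is not $\lambda\otimes\lambda$-null. It can be built by recursion so that its graph meets every compact set of positive measure: there are $\cc$ such sets, and each has a first projection of size $\cc$. Put
\[ V_a:=\{a\}\times\Omega\times(\Omega\sm\{\varphi(a)\}),\qquad H_b:=\Omega\times\{b\}\times\Omega. \]
Let $\Xcal:=\Omega^3$, where the random variables are the universally measurable maps with range in a single $V_a$ or a single $H_b$. This space is countably separated.

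Let $\mu_{a,b}$ be the image of $\lambda$ under $y\mapsto(a,b,y)$. For fixed $b$ it has a sampler with values in $H_b$. For fixed $a$ it has one with values in $V_a$, obtained by changing the value at $y=\varphi(a)$. Suppose that the third projection has a Bayes map $k$, and define $S$ as in Proof \ref{thm:failure:prf}. Then (S2), (S3) and \eqref{eq:conull} hold.

Fix $a$. The kernel $(b,y)\mapsto k(y,\mu_{a,b})$ has a sampler, which is a random variable of $\Xcal$ after identifying its domain with $\Omega$. By (S2) its range meets $\{(a,b)\}\times\Omega$ for every $b$. So the range lies in $V_a$, and $(a,b,\varphi(a))\notin S$ for all $b$. Thus every $S^b$ misses the graph of $\varphi$, which contradicts \eqref{eq:conull}.
\end{Prf}

\begin{Prf}{eg:candidate}{Example}
Let $q:\Omega\to\Ycal$ be the quotient map. Since eventual equality is a Borel relation, $D:=\{(x,q(x))\mid x\in\Omega\}$ is an event of $\Omega\times\Ycal$. It has measure one under $(\id,q)_*\lambda$.

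Let $k:\Ycal\to\PP(\Omega)$ be any Markov kernel. By the zero--one law, $k\circ q$ is $\lambda$-almost surely equal to a constant $m$. The equivalence classes are countable, so Fubini's theorem gives
\[ (k\otimes q_*\lambda)(D)=(m\otimes\lambda)\bigl(\{(x,x')\mid q(x)=q(x')\}\bigr)=0. \]
Hence $(\id,q)_*\lambda$ has no conditional.
\end{Prf}

\section{Appendix - Continuous Functionals of Finite Type}

\begin{Prf}{lem:types}{Lemma}
We show by induction on $k$ that each map $(\cdot)_n:\Tcal_k\to\Tcal_k$ is sequentially continuous with finite range, and that $x_n\to x$ implies $(x_n)_n\to x$. This is clear for $k=0$.

At level $k+1$, the functional $(F)_n$ is a composite of sequentially continuous maps. It is determined by a map from the finite range of $(\cdot)_n$ on $\Tcal_k$ to $\{0,\dots,n\}$. Now let $F_m\to F$ and $x_m\to x$. By induction $(x_m)_n\to(x)_n$ for fixed $n$, and $(x_m)_m\to x$. Hence $(F_m)_n(x_m)\to(F)_n(x)$ and $(F_m)_m(x_m)\to F(x)$. This completes the induction.

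So $D_k$ is countable, $(x)_n\to x$, and $F(x)=\lim_nF((x)_n)$. The evaluations on $D_k$ therefore separate the points of $\Tcal_{k+1}$ and generate its $\sigma$-algebra. Each map $(\cdot)_n$ is measurable, since it depends on finitely many evaluations. So the same formula shows that evaluation is jointly measurable.

The spaces $\Tcal_0$ and $\Tcal_1$ are standard Borel. A function $D_1\to\N$ extends to a member of $\Tcal_2$ if and only if every $v\in\N^\N$ has a basic neighbourhood on which it is constant. This condition is coanalytic, so it defines a universally measurable set, see \cite{Kec95} 21.10. Hence $\Tcal_2$ is standard.
\end{Prf}

\begin{Prf}{lem:retract}{Lemma}
By the normal form for $\boldsymbol\Pi^1_1$ sets, see \cite{Jec03} Chapter 25, there are trees $T(x,u)$ on $\N$, for $x\in\Omega^3$ and $u\in\N^\N$, such that
\[ x\notin\Xcal\iff T(x,u)\text{ is well-founded for some }u. \]
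Whether $s\in T(x,u)$ depends only on the first $|s|$ entries of $x$ and $u$. We may assume that every $T(x,u)$ has nodes of all lengths. To arrange this, replace it by the tree consisting of the empty sequence, all $0^\frown s$ with $s\in T(x,u)$, and all $n^\frown s$ with $n\ge1$ and $|s|<n$.

\emph{Refutations.} A functional $G\in\Tcal_2$ codes a pair $(u_G,G')\in\Tcal_1\times\Tcal_2$ by
\[ u_G(i):=G(0,i,0,0,\dots),\qquad G'(v):=G(1^\frown v), \]
and every pair is coded by some $G$. List $D_1$ as $(v_l)_{l\in\N}$. Given $x$, say that $l$ \emph{refutes} $G$ if the initial segment of $v_l$ of length $G'(v_l)$ belongs to $T(x,u_G)$. This is decided by finitely many values of $G$ and finitely many entries of $x$. So if $G_m\to G$, then for large $m$ the number $l$ refutes $G_m$ if and only if it refutes $G$.

The set of all $v$ whose initial segment of length $G'(v)$ lies in $T(x,u_G)$ is open. It is non-empty if $T(x,u_G)$ has an infinite branch. It is also non-empty if $G$ is bounded, because the tree has nodes of all lengths. Since $D_1$ is dense, some $l$ refutes $G$ in both cases. Whenever some $l$ refutes $G$, put
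\[ F_x(G):=8\cdot\min\{l\mid l\text{ refutes }G\}+x\bigl(G(0,0,\dots)\bigr). \]
All members of $D_2$ are bounded. So $g(x):=F_x|_{D_2}$ is defined for every $x\in\Omega^3$, and $g:\Omega^3\to\N^{D_2}$ is Borel. The constants $c_n$ belong to $D_2$, and $g(x)(c_n)\equiv x(n)\pmod 8$.

\emph{If $x\in\Xcal$,} then every $T(x,u_G)$ has an infinite branch, so $F_x$ is total. By the stability of refutations it is sequentially continuous. So $F_x\in\Tcal_3$.

\emph{If $x\notin\Xcal$,} choose $u$ with $T(x,u)$ well-founded. Choose $G$ with $u_G=u$ such that $G'(v)$ is the length of the shortest initial segment of $v$ outside $T(x,u)$. This $G'$ is total and locally constant. No $l$ refutes $G$. Since $(G)_n\to G$, it follows that $g(x)((G)_n)\to\infty$. For every $F\in\Tcal_3$, however, $F((G)_n)$ converges to $F(G)$. So $g(x)$ is not the restriction of any member of $\Tcal_3$.

\emph{The maps.} Put $j(x):=F_x$ for $x\in\Xcal$. This map is measurable by Lemma \ref{lem:types}, and $\obs(j(a,b,y))=y$. For $F\in\Tcal_3$ put $d(F):=(F(c_n)\bmod8)_n$. Fix $x_0\in\Xcal$ and define
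\[ r(F):=\begin{cases}d(F),&\text{if }F|_{D_2}=g(d(F)),\\ x_0,&\text{otherwise.}\end{cases} \]
Then $r$ is measurable and $r\circ j=\id$. By the preceding paragraph, $r$ takes its values in $\Xcal$.
\end{Prf}

\begin{Prf}{thm:indep}{Theorem}
By Lemma \ref{lem:types}, $\Tcal_3$ is a countably separated measurable space. So the second statement implies the first. By Remark \ref{rem:gmp} the third statement also implies the first. If $\covM=\cc$, then all three hold by Corollary \ref{cor:all}.

Now assume that $A:=\Omega\cap L$ has outer measure one and that $\covN>\aleph_1$. It suffices to refute the first statement. The canonical well-order of $L$, restricted to $A$, is a $\Sigma^1_2$ relation $\prec$ of order type at most $\omega_1$, see \cite{Jec03} Chapters 13 and 25. Its proper initial segments are countable, so Definition \ref{def:XA} applies. The complement of $\Xcal_A$ is $\{(a,b,y)\mid y\prec a\text{ and }y\prec b\}$, so $\Xcal_A$ is $\Pi^1_2$. Let $j$ and $r$ be given by Lemma \ref{lem:retract}, so that $\obs\circ j=h$.

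Suppose that $k'$ is a Bayes map for $\obs$. For $\mu\in\PP(\Xcal_A)$ we then have
\[ (j,h)_*\mu=k'(\cdot,j_*\mu)\otimes h_*\mu. \]
Pushing this forward along $r\times\id$ shows that $k(y,\mu):=r_*k'(y,j_*\mu)$ is a Bayes map for $h$. Since $|A|\le\aleph_1<\covN$, this contradicts Theorem \ref{thm:failure}.

The two hypotheses hold after adding to $L$, respectively, $\aleph_2$ Cohen reals and $\aleph_2$ random reals. In both extensions $\cc=\aleph_2$.
\end{Prf}

\section{Appendix - De Finetti, Kolmogorov and Conditionals in ZFC}

\begin{Prf}{thm:definetti}{Theorem}
1.) Fix an injective quasi-measurable $\iota:\Xcal\to\Omega$. Let $e:\prod_n\Xcal\to\PP(\Omega)$ send $(x_n)_n$ to the weak limit of the empirical measures of $(\iota(x_n))_n$ if it exists, and to $\lambda$ otherwise. This map is quasi-measurable.

Let $Q$ be an exchangeable law on $\prod_n\Xcal$. By the classical de Finetti theorem on $\Omega$, see \cite{Kal05} Chapter 1, the $\iota(x_n)$ are conditionally independent with law $e$ given $e$, and $e_*Q$ is their only mixing measure. By Lemma \ref{lem:pieces}, a law on $\prod_n\Xcal$ is determined by its image in $\Omega^\N$. So for $\Pi\in\PP(\PP(\Xcal))$ we get
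\begin{equation}
\label{eq:mix}
Q=\int\mu^{\otimes\N}\,\Pi(d\mu)\iff(\iota_*)_*\Pi=e_*Q.
\end{equation}
Two applications of Lemma \ref{lem:pieces} show that $(\iota_*)_*$ is injective. So there is at most one such $\Pi$.

Assume first that $\Zcal=\Omega$. By Theorem \ref{thm:known}, the joint law of $(x_0,e)$ under $K$ has a conditional $k:\PP(\Omega)\times\Omega\to\PP(\Xcal)$. For each $z$, the map $\nu\mapsto\iota_*k(\nu,z)$ is a conditional distribution of $\iota(x_0)$ given $e$. Hence $\iota_*k(\nu,z)=\nu$ for $e_*K(z)$-almost all $\nu$. So the Markov kernel
\[ M(z):=k(\cdot,z)_*\,e_*K(z) \]
satisfies the right-hand side of \eqref{eq:mix} with $Q=K(z)$.

Now let $\Zcal$ be arbitrary. The case just treated, applied to constant kernels, gives a unique $M(z)$ for every $z$. Let $Z\in\Zcal^\Omega$. By uniqueness, $M\circ Z$ is the Markov kernel obtained above from $K\circ Z$. So $M$ is quasi-measurable.

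2.) The argument of the last paragraph applies. Theorem \ref{thm:known} with parameter space $\one$ gives a unique extension at each point $z$. With parameter space $\Omega$ it shows that these extensions form a random variable along each $Z\in\Zcal^\Omega$.
\end{Prf}

\begin{Prf}{thm:largest}{Theorem}
Let $\Wcal$ be the codomain of $\iota$. A Markov kernel $k:\Wcal\times\PP(\Xcal)\to\PP(\Xcal)$ is a Bayes map for $\iota$ if and only if
\begin{equation}
\label{eq:inverse}
k(\iota(x),\mu)=\delta_x\quad\text{for $\mu$-almost all $x$, for every }\mu\in\PP(\Xcal).
\end{equation}
The condition on $x$ defines an event, because it can be tested after applying $\iota_*$. Sufficiency of \eqref{eq:inverse} is immediate. For necessity, evaluate the defining equation on the graph of $\iota$.

If $\Xcal$ is disintegrable, then $\iota$ has a Bayes map. Conversely, assume \eqref{eq:inverse} and let $K:\Zcal\to\PP(\Xcal\times\Ycal)$ with $\Ycal$ countably separated. Let $\mu_z$ be the $\Xcal$-marginal of $K(z)$. By Theorem \ref{thm:known}, the kernel $(\iota\times\id)_*K$ has a conditional $k_0:\Ycal\times\Zcal\to\PP(\Wcal)$. Define the Markov kernel
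\[ k_1(y,z):=\int k(w,\mu_z)\,k_0(y,z)(dw). \]
For every event $D\ins\Xcal\times\Ycal$ we get
\[ \int k_1(y,z)(D^y)\,K_\Ycal(z)(dy)=\int k(\iota(x),\mu_z)(D^y)\,K(z)(dx,dy)=K(z)(D). \]
So $k_1$ is a conditional of $K$, and $\Xcal$ is disintegrable.

\emph{Products.} Let $k_n$ satisfy \eqref{eq:inverse} for $\iota_n:\Xcal_n\to\Wcal_n$. Write $\mu_n$ for the marginals of a law $\mu$ on $\prod_n\Xcal_n$. By Remark \ref{rem:products}, the map $((w_n)_n,\mu)\mapsto\bigotimes_nk_n(w_n,\mu_n)$ is a Markov kernel. It satisfies \eqref{eq:inverse} for $\prod_n\iota_n$.

\emph{The monad.} Let $k$ satisfy \eqref{eq:inverse}. For $\nu\in\PP(\Wcal)$ and $\Pi\in\PP(\PP(\Xcal))$ put
\[ m(\nu,\Pi):=\int k(w,\Mbb\Pi)\,\nu(dw)\in\PP(\Xcal). \]
The event $E:=\{x\mid k(\iota(x),\Mbb\Pi)=\delta_x\}$ has $\Mbb\Pi$-measure one. So $\mu(E)=1$ for $\Pi$-almost all $\mu$, and for these $\mu$ we have $m(\iota_*\mu,\Pi)=\mu$. Hence $\delta\circ m$ satisfies \eqref{eq:inverse} for the injection $\iota_*:\PP(\Xcal)\to\PP(\Wcal)$.

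\emph{Maximality.} The disintegrable spaces thus form a class of the stated kind. If $\Xcal$ belongs to any such class, then $(\Xcal,\Omega,\PP(\Xcal))$ is a disintegration triple. So an injection $\Xcal\to\Omega$ has a Bayes map, and $\Xcal$ is disintegrable.
\end{Prf}

\end{document}
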